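# Smart Meter Privacy with Renewable Energy and a Finite Battery: Exact Characterization and Nonexistence of a Finite-Letter Formula

Claude

*Autonomous unpublished manuscript*

**Abstract.** A *smart meter* (SM) tells the utility provider (UP) how much energy a household draws from the grid, and thereby reveals what happens inside it. A renewable energy source (RES) and a rechargeable battery (RB) can mask the demand. For memoryless demand and generation, the minimum *information leakage rate* has a known single-letter formula when the battery capacity is zero or infinite, while the finite case has remained open. We prove that these are the only two capacities for which a finite formula exists. For every other capacity, no expression with finitely many letters and auxiliary variables of bounded cardinality gives the leakage rate. This holds already for binary alphabets, whether or not the UP observes the RES. We also characterize the leakage rate exactly for every finite battery, using auxiliary variables of unbounded cardinality, and approximate it by finite convex programs with explicit errors. Finally, we find the leakage rate and an optimal policy to first order when the RES rarely falls short of the peak demand. This policy makes decoy requests to the grid, and can outperform the greedy use of renewable energy by an arbitrarily large factor.

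## I. Introduction

Frequent SM readings help to balance and price electricity. They also allow the UP, or anyone who monitors the supply line, to infer when a house is occupied and which appliances are running. A consumer can limit such inference by using local generation and storage to make the energy drawn from the grid, the *output load*, differ from the energy used by the appliances, the *input load*. The basic question is how much privacy a given RES and a given RB can provide.

### A. Privacy Through Storage and Renewable Energy

Varodayan and Khisti [2] measured the loss of privacy by the mutual information rate between the two loads, and evaluated battery policies numerically. Tan, Gündüz and Poor [3] added an RES. Gómez-Vilardebó and Gündüz [4] found the minimum leakage under average and peak power constraints. For a finite battery charged from the grid, with no RES, Li, Khisti and Mahajan [5] obtained a single-letter formula when the demand is independent and identically distributed (i.i.d.). Distribution-free bounds for that setting appear in [6].

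Our starting point is the work of Giaconi, Gündüz and Poor [1], where the battery stores the output of a random RES. They give single-letter formulas for zero and infinite capacity, both when the UP observes the RES and when it does not. For finite capacity they find no formula, and evaluate memoryless policies numerically.

Dynamic programs over continuous belief states are derived for related finite-battery models in [7] and [8]. They assume either that the UP sees the generated energy or that this energy is part of the secret. Hence they do not cover the main setting of [1], in which the RES is hidden and only the demand is protected. To our knowledge, no computable characterization of that setting was available, and it was not known in either setting whether a formula like that of [5] exists.

### B. Finite-Letter Formulas

The question of what a single-letter formula is, and whether one must exist, goes back to Körner [9]. Negative answers for general classes of finite-state channels have been deduced from uncomputability or discontinuity of the capacity [10]–[12]. The leakage rate considered here turns out to be computable, and we use a different obstruction. Every finite-letter formula is definable in the real exponential field, and Wilkie's theorem [13] strongly restricts such functions.

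Nondefinability of special functions is a classical subject [14]. In information theory, Blakaj and Wolf [15] used the branching of the logarithm to exclude semialgebraic descriptions of entropy constraints, and o-minimality was recently applied to the capacity of one-bit multi-antenna channels [16].

### C. Main Contributions

We work in the model of [1], with battery capacity $B$.

1. We prove that the minimum leakage rate has a finite-letter formula if and only if $B=0$ or $B=\infty$ (Theorem 4). The negative part also holds in the grid-charging model of [7] with an observed RES.
2. We characterize the leakage rate for every finite $B$ and all finite alphabets. Finite convex programs give its value, and finite-state policies, to any prescribed accuracy (Theorem 1).
3. When the RES falls one unit short of the peak demand with small probability $r$, we show that the leakage rate is asymptotic to an explicit multiple of $r^{B+1}$, and give policies that attain it (Theorems 2 and 3).
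4. We show that always using the available energy is suboptimal in this regime, by a factor that can be arbitrarily large (Proposition 1).

Section II describes the model, and Section III gives the general characterization. Section IV treats rare shortfalls, and Section V uses the result to prove the nonexistence theorem. Section VI discusses the binary scenario, and Section VII concludes.

### D. Notation

We write $X^n=(X_1,\dots,X_n)$, $[a]^+=\max\{a,0\}$ and $\ln^+a=\ln\max\{a,1\}$. Information is measured in nats, and $h$ is the binary entropy function. A *$k$-type* on a finite set is the empirical distribution of $k$ elements of that set, with repetitions allowed. We also use

$$d(a,b)=a\ln\frac ab-a+b,\qquad d_+(a,b)=d(\max\{a,b\},b),$$

$$\eta(a,b)=(a+b)\ln(a+b)-a\ln a-b\ln b .$$

Note that $0\le d(a,b)\le (a-b)^2/b$.

## II. System Model

The input load $X_t\in\{0,\dots,X_{\max}\}$ and the renewable energy $E_t\in\{0,\dots,E_{\max}\}$ are independent i.i.d. sequences with laws $p_X$ and $p_E$. At most $\hat P$ units can be supplied locally in one slot. As in [1], we assume $\mathbb E[E]\le\hat P$, and we exclude the trivial case $E\equiv0$. The state of charge $S_t\in\{0,\dots,B\}$ and the output load $Y_t$ obey

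$$\big[X_t-\min\{S_t+E_t,\hat P\}\big]^+\le Y_t\le X_t,\qquad S_{t+1}=\min\{S_t+E_t-X_t+Y_t,\,B\}. \tag{1}$$

All quantities are integers, which for $Y_t$ entails no loss [1, Lemma 2]. An *energy management policy* draws $Y_t$ from a conditional law given $(X^t,E^t,Y^{t-1})$, subject to (1).

Let $Z_t=E_t$ if the UP observes the RES, and $Z_t=0$ otherwise. The minimum information leakage rate is

$$\mathcal I_Z(B)=\inf_{\text{policies}}\ \limsup_{n\to\infty}\frac{I_n}{n},\qquad I_n=I(X^n;Y^n\mid Z^n). \tag{2}$$

We denote it by $\mathcal I(B)$ when the RES is hidden and by $\bar{\mathcal I}(B)$ when it is observed. Unless stated otherwise, $B$ is finite. Summing (1) shows that every policy satisfies

$$\sum_{i=s}^t(X_i-E_i-Y_i)\le B\qquad\text{for all }s\le t. \tag{3}$$

**Lemma 1.** *(a) If $Y^n$ is feasible and $Y_t\le Y'_t\le X_t$ for all $t$, then $Y'^n$ is feasible from the same or any larger initial charge.*

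*(b) A rate achievable from some initial charge, possibly drawn at random independently of the inputs, is achievable from every initial charge.*

*Proof.* For (a), induction shows that the second battery always holds at least as much energy as the first.

For (b), set $Y_t=X_t$ up to the first time $\tau$ with $E_1+\dots+E_\tau\ge B$. The battery is then full, so by (a) the given policy can be run on a simulated battery. Since $(\tau,Z^n)$ is independent of $X^n$, conditioning on $\tau$ cannot decrease the leakage. The leakage over $n$ slots is therefore at most $\mathbb E[\tau]H(X)$ plus that of the given policy, and $\mathbb E[\tau]<\infty$. ∎

## III. Finite Battery Capacity

When the RES is hidden, even an observer of both loads is uncertain about the battery. We therefore use two auxiliary variables. The variable $W$ represents that observer's belief about the battery, and $U$ represents the UP's belief about $W$.

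Call a tuple $(U,W,S,X,E,Y,U',W',S')$ of finitely valued random variables *admissible* if:

- **(A1)** $X\sim p_X$, $E\sim p_E$ and $(U,W,S)$ are mutually independent, with $S\in\{0,\dots,B\}$;
- **(A2)** $(S,X,E,Y,S')$ satisfies (1);
- **(A3)** $(U',W',S')$ has the same law as $(U,W,S)$;
- **(A4)** $S'-(U',W')-(U,W,X,Z,Y)$ is a Markov chain.

**Theorem 1.** *For every finite $B$,*

$$\mathcal I_Z(B)=\inf_{\text{admissible}} I(X,W;\,Y,U'\mid U,Z). \tag{4}$$

*More precisely, let $\mathcal W$ be the set of $k_1$-types on $\{0,\dots,B\}$, and let $\mathcal U$ be the set of $k_2$-types on $\mathcal W$. Let $J(k_1,k_2)$ be the minimum of the objective in (4) over laws with these auxiliary alphabets that satisfy (A1)–(A3) and*

$$p(u,w,s)=p(u)\,u(w)\,w(s),\qquad \Pr\{S'=s\mid U,W,X,Z,Y,U',W'\}=W'(s). \tag{5}$$

*This is a convex program, and*

$$0\le J(k_1,k_2)-\mathcal I_Z(B)\le\ln\Big(1+\frac B{k_1}\Big)+\ln\Big(1+\frac{|\mathcal W|-1}{k_2}\Big). \tag{6}$$

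*If the UP observes the RES, the first logarithm can be omitted.*

For an observed RES we may thus take $k_1=1$, that is, $W=S$. The error is then at most $B/k_2$, with $|\mathcal U|=\binom{k_2+B}{B}$. For fixed $B$, the size of this program is polynomial in the inverse accuracy.

The variable $U$ plays a role similar to the node of a $Q$-graph in [17]. To make its alphabet finite, we split beliefs into empirical distributions, a device used for signaling problems in [18]. The next lemma bounds the information that this costs.

**Lemma 2.** *Let $R$ take at most $a$ values, and let $\pi$ be its conditional law given a discrete variable $\Lambda$. Using fresh randomness, draw $k-1$ independent samples from $\pi$, and let $T$ be the type of these samples together with $R$. Then the law of $R$ given $(\Lambda,T)$ is $T$, and*

$$I(R;T\mid\Lambda)\le\ln\Big(1+\frac{a-1}k\Big).$$

*Proof.* Given $\Lambda$, the $k$ values are i.i.d., so the first claim follows by symmetry. Consequently,

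$$I(R;T\mid\Lambda)=\mathbb E\,D(T\|\pi)\le\mathbb E\ln\big(1+\chi^2(T\|\pi)\big).$$

Apply Jensen's inequality and $\mathbb E\,\chi^2(T\|\pi)\le(a-1)/k$. ∎

*Proof of Theorem 1.* In both parts we use the histories

$$\mathcal P_t=(U^t,Y^{t-1},Z^{t-1}),\qquad \mathcal H_t=(\mathcal P_t,W^t,X^{t-1}).$$

*Achievability.* Fix an admissible law $p$. By Lemma 1 we may draw $(U_1,W_1,S_1)$ from $p$. In slot $t$, draw $(Y_t,U_{t+1},W_{t+1})$ from its conditional law under $p$ given $(U_t,W_t,S_t,X_t,E_t)$. By (A1)–(A3), this policy is feasible and every slot has law $p$.

We claim that $S_t$ given $\mathcal H_t$ has law $p(\cdot\mid U_t,W_t)$. This is true for $t=1$. If it holds at time $t$, then the variables of slot $t$ given $\mathcal H_t$ have law $p$ conditioned on $(U,W)=(U_t,W_t)$. Conditions (A4) and (A3) then give the claim at time $t+1$.

With $O_t=(Y_t,U_{t+1})$, it follows that

$$I_n\le I(X^n;O^n\mid Z^n,U_1)\le\sum_{t=1}^n\big[H(O_t\mid U_t,Z_t)-H(O_t\mid\mathcal H_t,X^n,Z^n)\big]=n\,I(X,W;Y,U'\mid U,Z).$$

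Since (5) implies (A4), this also proves the left inequality in (6).

*Converse.* Conditions (A1), (A2) and (5) are linear in the joint law, so they define a polytope $\mathcal K$. Condition (A3) is linear as well. On $\mathcal K$ the objective equals

$$H(X)+\sum_up(u)H(u)-H(X,W\mid U,Z,Y,U'),$$

where $H(u)$ is the entropy of the type $u$. This function is continuous and convex.

Fix any policy and a deterministic $S_1$. We attach auxiliary variables to the process without changing the policy. Let $W_1$ be the point mass at $S_1$, and $U_1$ the point mass at $W_1$. After slot $t$, apply Lemma 2 twice:

- obtain $W_{t+1}$ from $R=S_{t+1}$ and $\Lambda=(\mathcal H_t,X_t,Z_t,Y_t)$, with $k=k_1$;
- obtain $U_{t+1}$ from $R=W_{t+1}$ and $\Lambda=(\mathcal P_t,Z_t,Y_t)$, with $k=k_2$.

The second step uses only $(W_{t+1},\mathcal P_t,Z_t,Y_t)$ and fresh randomness, so it reveals nothing further about $S_{t+1}$. Thus $S_t$ given $\mathcal H_t$ has law $W_t$, and $W_t$ given $\mathcal P_t$ has law $U_t$. In particular, the law of each slot lies in $\mathcal K$.

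Let $j_t$ be the objective in slot $t$, and let $\epsilon_1,\epsilon_2$ be the two logarithms in (6). Since $H(X_t,W_t\mid U_t,Z_t)=H(X_t,W_t\mid\mathcal P_t,Z_t)$,

$$\begin{aligned}
j_t&\le I(X_t,W_t;Y_t,U_{t+1}\mid\mathcal P_t,Z_t)\\
&\le I(X_t,W_t;Y_t\mid\mathcal P_t,Z_t)+I(W_{t+1};U_{t+1}\mid\mathcal P_t,Z_t,Y_t)\\
&\le H(Y_t\mid Y^{t-1},Z^t)-H(Y_t\mid\mathcal H_t,X_t,Z_t)+\epsilon_2 .
\end{aligned}$$

Write $V_t=(U_t,W_t)$ and $C=(X^n,Z^n)$. Future inputs are independent of the past, so

$$\sum_tj_t\le H(Y^n\mid Z^n)-\sum_tH(Y_t\mid Y^{t-1},V^t,C)+n\epsilon_2. \tag{7}$$

Expanding $H(Y^n,V^{n+1}\mid C)$ in two ways gives

$$H(Y^n\mid C)-\sum_tH(Y_t\mid Y^{t-1},V^t,C)=\sum_t\big[H(V_{t+1}\mid Y^t,V^t,C)-H(V_{t+1}\mid Y^n,V^t,C)\big].$$

The policy never uses the $V_t$. Hence $V_{t+1}$ is independent of $Y^n$ given $(Y^t,V^t,C,S_{t+1})$, and the $t$-th bracket is at most

$$I(S_{t+1};V_{t+1}\mid Y^t,V^t,C)=I(S_{t+1};W_{t+1}\mid\mathcal H_t,X_t,Z_t,Y_t)\le\epsilon_1. \tag{8}$$

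If $Z=E$, the conditioning in (8) determines $S_{t+1}$, and this term is zero.

Combining these bounds gives $\sum_tj_t\le I_n+n(\epsilon_1+\epsilon_2)$. The average of the $n$ slot laws lies in $\mathcal K$, has objective at most $\frac1n\sum_tj_t$, and satisfies (A3) up to $1/n$ in total variation. Any limit point is feasible for the program. This proves (6), and (4) follows by letting $k_2\to\infty$ and then $k_1\to\infty$. ∎

It is natural to look for a cardinality bound in (4). The next two sections show that there is none, and that no other finite formula can replace (4).

## IV. Renewable Source with Rare Shortfalls

Throughout this section $B\ge1$ and $m=B+1$. The input load takes values in $\{0,\dots,M\}$, where $1\le M\le\hat P$, and

$$\delta=p_X(0)>0,\qquad q=p_X(M)>0.$$

The RES produces $M$ units with probability $1-r$ and $M-1$ units with probability $r$. The latter event is a *shortfall*. For $M=1$ this is the binary scenario of [1], with $q_x=q=1-\delta$ and $p_e=1-r$. Asymptotic notation refers to $r\to0$ with $B$ and $p_X$ fixed.

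Let $L_t$ be the number of consecutive slots ending at $t$ in which the demand is $M$. If $t$ is a shortfall, let $\sigma_t$ be the length of the shortest interval ending at $t$ that contains $m$ shortfalls. Set $\sigma_t=\infty$ if $t$ is not a shortfall or no such interval exists. For $m\le l\le t$,

$$\Pr\{\sigma_t=l\}=c_l\,r^m(1-r)^{l-m},\qquad c_l=\binom{l-2}{B-1},\qquad \nu(l):=\sum_{j=m}^lc_j=\binom{l-1}{B}. \tag{9}$$

Put $\nu(l)=0$ for $l<m$. Let $N_t=\nu(L_t)$ and $N=\nu(L)$, where $\Pr\{L=l\}=(1-q)q^l$ for $l\ge0$. Then $L_t$ is distributed as $\min\{L,t\}$.

Define the *water level* $\theta>0$ as the unique solution of

$$\delta\theta=\mathbb E[N-\theta]^+, \tag{10}$$

and set

$$\Phi_B(\delta,q)=\mathbb E\Big[N\ln^+\frac N\theta\Big]=\min_{b>0}\big\{\delta b+\mathbb E\,d_+(N,b)\big\}, \tag{11}$$

$$\Psi_B(\delta,q)=\sum_{l\ge m}c_l\,\eta(\delta,q^l). \tag{12}$$

The two forms in (11) agree because the derivative of the expression in braces is $\delta-\mathbb E[N-b]^+/b$, which is increasing and vanishes at $b=\theta$.

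### A. Decoy Energy Management Policy

By Lemma 1 we may start with a full battery. The *greedy policy* always requests the smallest feasible amount from the grid. Let $G_t\in\{0,1\}$ be its output on a simulated battery.

The *decoy policy* outputs $Y_t=\max\{G_t,D_t\}$. Given the inputs, the $D_t$ are independent Bernoulli variables with

$$\Pr\{D_t=1\mid X^t,E^t\}=\mathbb 1\{X_t>0\}\times\begin{cases}r^m[\theta-N_t]^+,&\text{RES hidden},\\[2pt] q^{\sigma_t}/(\delta+q^{\sigma_t}),&\text{RES observed},\end{cases} \tag{13}$$

where $q^\infty=0$ and $r$ is small. The policy is feasible by Lemma 1. Its unforced requests leave the UP unsure whether a given request was caused by a long run of high demand.

**Lemma 3.** *If binary sequences $A^n,A'^n$ satisfy $\frac1n\sum_t\Pr\{A_t\ne A'_t\}\le\epsilon\le\frac12$, then*

$$\big|I(X^n;A^n\mid Z^n)-I(X^n;A'^n\mid Z^n)\big|\le nh(\epsilon).$$

*Proof.* Each sequence is determined by the other and their modulo-two sum, whose entropy is at most $nh(\epsilon)$. ∎

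**Lemma 4.** *Let $n_0=\lceil\ln^2(1/r)\rceil$ and $\tilde Y_t=\max\{\mathbb 1\{\sigma_t\le L_t\},D_t\}$ for $t\le n_0$. The leakage rate of the decoy policy is*

$$\frac1{n_0}I(X^{n_0};\tilde Y^{n_0}\mid Z^{n_0})+o(r^m).$$

*The same holds for the greedy policy, with $D_t\equiv0$.*

The proof is in Appendix A.

The converses must allow for policies that draw from the grid early in order to save energy. The next lemma shows that this rarely helps, because a policy cannot foresee the next shortfall.

Fix any policy and an integer $K\ge m$. Put $A_t=\mathbb 1\{Y_t>0\}$, and for $K\le t\le n$ define

$$F_t=\{\sigma_t\le\min(L_t,K)\},\qquad R_t=\{t\text{ is a shortfall, and }A_s=1\text{ for some }t-K<s<t\}.$$

**Lemma 5.** *On $F_t\setminus R_t$ we have $A_t=1$, and $A_s=0$ for $t-K<s<t$. Moreover,*

$$\sum_t\Pr(R_t)\le rKI_n/\delta. \tag{14}$$

*Proof.* On $F_t$, the sum of $X_i-E_i$ over the last $\sigma_t$ slots is $m>B$. By (3), some output in these slots is positive. Outside $R_t$, it can only be $Y_t$.

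Since $A_t=1$ implies $X_t>0$,

$$I_n\ge I(X^n;Y^n)\ge\sum_tI(X_t;A_t)\ge\sum_t\Pr\{A_t=1\}\ln\frac1{1-\delta}\ge\delta\sum_t\Pr\{A_t=1\}.$$

Finally, $E_t$ is independent of $Y^{t-1}$, so $\Pr(R_t)\le r\sum_{t-K<s<t}\Pr\{A_s=1\}$. Summing over $t$ gives (14). ∎

### B. Renewable Energy Hidden from the UP

**Theorem 2.** *As $r\to0$, $\ \mathcal I(B)=\big(\Phi_B(\delta,q)+o(1)\big)\,r^{B+1}$. The decoy policy attains this rate.*

*Proof. Achievability.* Consider the block of Lemma 4. Two ones in $\tilde Y^{n_0}$ require $m+1$ shortfalls, or $m$ shortfalls and a decoy, or two decoys. This has probability $O((n_0r)^{m+1})$, uniformly in the input load. By Lemma 3, replacing such blocks by zeros changes the rate by $o(r^m)$.

The block is then described by the position $T$ of its single one, with $T=0$ if there is none. By (9) and (13), uniformly for $1\le j\le n_0$,

$$\Pr\{T=j\mid X^{n_0}\}=r^m\big(\lambda_j+O(n_0^{m+1}r)\big),\qquad\lambda_j=\mathbb 1\{X_j>0\}\max\{N_j,\theta\}. \tag{15}$$

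Take $Q(j)=\theta r^m$ for $j\ge1$ and $Q(0)=1-n_0\theta r^m$. Then

$$I(X^{n_0};T)\le\sum_{j=0}^{n_0}\mathbb E\,d\big(\Pr\{T=j\mid X^{n_0}\},Q(j)\big). \tag{16}$$

The term $j=0$ is $O((n_0r)^{2m})=o(r^m)$. Since $\lambda_j\le n_0^B+\theta$, each other term is $r^m(\mathbb E\,d(\lambda_j,\theta)+o(1))$, uniformly in $j$. Finally,

$$\mathbb E\,d(\lambda_j,\theta)=\delta\theta+\mathbb E\,d_+(N_j,\theta)\le\delta\theta+\mathbb E\,d_+(N,\theta)=\Phi_B.$$

*Converse.* For $K\le t\le n$, define

$$\tilde A_t=A_t\prod_{t-K<s<t}(1-A_s),\qquad N_{t,K}=\nu(\min\{L_t,K\}),\qquad\gamma_t=\mathbb 1\{X_t>0\}\max\{N_{t,K}/\theta,1\}.$$

The variable $\gamma_t$ depends only on the last $K$ demands, and $\mathbb E\gamma_t\le1$ by (10).

In any realization $a$ of the sequence $\tilde A$, the ones are at least $K$ slots apart. Thus $p(x^n)\prod_{t:a_t=1}\gamma_t(x^n)$ has total mass at most one. Using it as a test posterior gives

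$$I_n\ge I(X^n;\tilde A)\ge\sum_t\mathbb E\big[\tilde A_t\ln^+(N_{t,K}/\theta)\big].$$

Lemma 5 gives $\tilde A_t\ge\mathbb 1_{F_t}-\mathbb 1_{R_t}$, and (9) gives $\Pr(F_t\mid X^n)\ge r^m(1-r)^KN_{t,K}$. Together with (14), these imply

$$I_n\Big(1+\frac{rK}\delta\ln^+\frac{\nu(K)}\theta\Big)\ge(n-K)\,r^m(1-r)^K\,\mathbb E\Big[N_{K,K}\ln^+\frac{N_{K,K}}\theta\Big].$$

This holds for every policy. Divide by $nr^m$, and let $n\to\infty$, then $r\to0$, then $K\to\infty$. The expectation increases to $\Phi_B$. ∎

### C. Renewable Energy Observed by the UP

**Theorem 3.** *As $r\to0$, $\ \bar{\mathcal I}(B)=\big(\Psi_B(\delta,q)+o(1)\big)\,r^{B+1}$. The decoy policy attains this rate.*

*Proof.* Consider a binary output that must be $0$ on a set of inputs of probability $\delta$, and must be $1$ on a set of probability $q^l$. If its mean is $b$, its mutual information with the input is at least

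$$\delta\ln\frac1{1-b}+q^l\ln\frac1b\ge\eta(\delta,q^l). \tag{17}$$

Equality holds if, on all other inputs, the output is $1$ with probability $q^l/(\delta+q^l)$.

*Achievability.* Condition on $E^{n_0}$ in Lemma 4. With fewer than $m$ shortfalls, the output is zero.

With exactly $m$ shortfalls, only the last can produce a one. If $\sigma_t=l$ in that slot, the leakage is $\eta(\delta,q^l)$, by (13) and the equality case of (17). There are at most $n_0c_l$ such patterns, each of probability at most $r^m$.

More than $m$ shortfalls occur with probability at most $(n_0r)^{m+1}$, and leak at most $n_0\ln2$. The rate is therefore at most $r^m\Psi_B+o(r^m)$.

*Converse.* We may assume $I_n\le nr^m\Psi_B$. Let $\hat A_t=\max\{A_t,\mathbb 1_{F_t}\}$ for $t\ge K$, and $\hat A_t=A_t$ otherwise. By Lemma 5, the two sequences differ with average probability at most $r^{m+1}K\Psi_B/\delta$. Lemma 3 gives

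$$I(X^n;\hat A^n\mid E^n)\le I_n+n\,o(r^m),$$

uniformly over policies, for fixed $K$.

Call $t\in[K,n-K]$ a *test slot* if $\sigma_t\le K$ and the next $K$ slots contain no shortfall. Test slots are determined by $E^n$ and are more than $K$ apart. Given $E^n$, the windows of $K$ demands ending at test slots are independent, so the leakage is at least the sum of the leakages about these windows.

At a test slot, $\hat A_t=0$ if $X_t=0$, and $\hat A_t=1$ if the last $\sigma_t$ demands equal $M$. Hence (17) and (9) give

$$I(X^n;\hat A^n\mid E^n)\ge(n-2K)\,r^m(1-r)^{2K}\sum_{l=m}^Kc_l\,\eta(\delta,q^l).$$

Take limits in the same order as before. ∎

## V. Nonexistence of a Finite-Letter Formula

A *structure* on the real field consists of $+,\times,<$ and a chosen family of further real functions and sets. A set is *definable* if it is described by a finite formula built from these, real constants, Boolean connectives and quantifiers over real variables. A function is definable if its graph is. The structure is *o-minimal* if every definable subset of $\mathbb R$ is a finite union of points and intervals. Adding only the exponential function gives the structure $\mathbb R_{\exp}$.

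Fix the alphabets, $\hat P$ and $B$. We say that a function of $(p_X,p_E)$ has a *finite-letter formula* if it is definable in $\mathbb R_{\exp}$.

This definition is deliberately broad. It includes every finite nesting of infima and suprema of algebraic combinations of entropies, mutual informations and divergences of finitely many variables on fixed finite alphabets. It allows any Markov, stationarity, cost or information constraints among those variables. The number of letters and the auxiliary cardinalities may depend arbitrarily on the alphabets, $\hat P$ and $B$.

**Theorem 4.** *Let $X_{\max},E_{\max},\hat P\ge1$.*

1. *Each of $\mathcal I(B)$ and $\bar{\mathcal I}(B)$ has a finite-letter formula if and only if $B=0$ or $B=\infty$.*
2. *For $1\le B<\infty$, $\mathcal I(B)$ is not definable in any o-minimal structure. The same holds for $\bar{\mathcal I}(B)$ if $X_{\max},E_{\max},\hat P\ge2$.*

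We use the following known facts.

- **(F1)** $\mathbb R_{\exp}$ is o-minimal, and each of its definable sets is a coordinate projection of a set $\{z\in\mathbb R^k:P(z_1,\dots,z_k,e^{z_1},\dots,e^{z_k})=0\}$, where $P$ is a real polynomial [13].
- **(F2)** In an o-minimal structure, a definable surjection has a definable section. For every $j$, a definable function on an interval is $C^j$ outside a finite set [19, Chs. 6, 7].
- **(F3)** In any structure, pointwise limits in a real parameter and derivatives of definable functions are definable, since they are expressed by quantifiers over the reals.

### A. Renewable Energy Hidden from the UP

The decoy policy changes form each time the water level crosses one of the values $\nu(l)$. Each crossing leaves a singularity in $\Phi_B$.

**Lemma 6.** *The function $q\mapsto\Phi_B(1-q,q)$ fails to be $C^2$ at infinitely many points of $(0,1)$.*

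*Proof.* Let $\phi(q)=\Phi_B(1-q,q)/(1-q)$. By (10) and (11),

$$\theta=\sum_lq^l[\nu(l)-\theta]^+,\qquad\phi=\theta+\sum_lq^ld_+(\nu(l),\theta).$$

The first equation shows that $\theta(q)$ increases continuously and strictly from $0$ to $\infty$. Since $\nu$ is strictly increasing from $l=m$ on, there are distinct points $q_j$, $j\ge m$, with $\theta(q_j)=\nu(j)$. Put

$$\alpha(q)=\sum_llq^{l-1}[\nu(l)-\theta]^+,\qquad\beta(q)=1+\sum_{l:\nu(l)>\theta}q^l.$$

Between the points $q_j$, the function $\theta$ is smooth and $\theta'=\alpha/\beta$. The expression for $\phi$ is stationary in $\theta$, so on these intervals

$$\phi'=\sum_llq^{l-1}d_+(\nu(l),\theta),\qquad\phi''=\sum_ll(l-1)q^{l-2}d_+(\nu(l),\theta)-\frac{\alpha^2}{\theta\beta}.$$

The last sum is continuous on $(0,1)$, and $\alpha$ and $\theta$ are continuous and positive. But $\beta$ drops by $q_j^{\,j}$ at $q_j$. Thus $\phi''$ jumps at every $q_j$. ∎

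### B. Renewable Energy Observed by the UP

The function $\Psi_B$ is analytic, so a different argument is needed. A function $f$ is *differentially algebraic* on an interval if $R(x,f,f',\dots,f^{(j)})=0$ there, for some $j$ and some nonzero polynomial $R$. The next lemma is a known consequence of (F1). For completeness it is proved in Appendix B.

**Lemma 7.** *A function on an interval that is definable in $\mathbb R_{\exp}$ is differentially algebraic on some subinterval.*

**Lemma 8.** *The function $\psi(q)=\Psi_B(1-q,q)$ is not differentially algebraic on any subinterval of $(0,1)$.*

*Proof.* With $P_l(q)=1-q+q^l$,

$$\psi(q)=\sum_{l\ge m}c_l\Big[P_l(q)\ln\frac{P_l(q)}{1-q}+q^l\ln(1-q)-lq^l\ln q\Big]. \tag{18}$$

On each compact subset of the open unit disc, $|q^l/(1-q)|<1/2$ for all large $l$. So the zeros of the $P_l$ have no accumulation point in the disc. Moreover, (18) continues analytically, term by term, along every path in the disc that avoids these zeros and the origin.

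For $l\ge3$, $P_l$ has a zero $\zeta_l$ in the disc. Indeed, the moduli of its $l$ roots have product one. A root on the unit circle satisfies $|1-q|=1$, so it equals $e^{\pm i\pi/3}$, and it is simple because $|lq^{l-1}|>1$. Hence some root is off the circle, and then some root is inside it. No other $P_{l'}$ vanishes at $\zeta_l$, because $\zeta_l^{\,l}=\zeta_l^{\,l'}$ is impossible when $0<|\zeta_l|<1$.

Follow a path to the vicinity of $\zeta_l$, circle it once, and return along the same path. This adds $2\pi i\mu_lc_lP_l$ to $\psi$, where $\mu_l$ is the multiplicity of $\zeta_l$. An identity $R(q,\psi,\dots,\psi^{(j)})=0$ persists under continuation. It therefore also holds for

$$\psi+2\pi i\sum_{l\in\mathcal L}n_l\mu_lc_lP_l, \tag{19}$$

where $\mathcal L$ is any set of $j+1$ indices $l\ge\max\{m,3\}$, and the $n_l$ are arbitrary integers. For fixed $q$ the identity is polynomial in the $n_l$, so it holds for all complex $n_l$.

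The $P_l$ are linearly independent, so their Wronskian vanishes at only finitely many points. At any other $q$, the value and the first $j$ derivatives of (19) range over all of $\mathbb C^{j+1}$. Thus $R(q,\cdot)\equiv0$ for infinitely many $q$, and $R=0$. ∎

With three demand values, $\delta$ can vary independently of $q$, and an oscillation appears.

**Lemma 9.** *The function $\delta\mapsto\Psi_B(\delta,\frac12)$ on $(0,\frac12)$ is not definable in any o-minimal structure.*

*Proof.* Write $\delta=2^{-u}$ and $\kappa(v)=1/(1+2^{-v})$. Termwise differentiation gives

$$\Theta(u):=-\delta\,\partial_\delta^2\Psi_B(\delta,\tfrac12)=\sum_{l\ge m}c_l\,\kappa(u-l).$$

The coefficient $c_l$ is a polynomial in $l$, and $\kappa''$ decays exponentially. By dominated convergence, as the integer $n$ tends to infinity,

$$\frac{\Theta''(n+v)}{c_n}\to\Pi(v)=\sum_{j\in\mathbb Z}\kappa''(v-j).$$

The function $\Pi$ is continuous, has period one and has mean zero. Since $\kappa'$ is a logistic density, the first Fourier coefficient of $\Pi$ is $2\pi i\,a/\sinh a\ne0$, where $a=2\pi^2/\ln2$. So $\Pi$ takes both signs, and $\Theta''$ changes sign infinitely often.

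Now $d/du=-(\ln2)\,\delta\,d/d\delta$. If $\Psi_B(\cdot,\frac12)$ were definable, then by (F3) so would be the set of $\delta$ where $\Theta''>0$. This set has infinitely many components. ∎

### C. Proof of Theorem 4 and Consequences

*Proof of Theorem 4.* The formulas for $B=0$ and $B=\infty$ are given in [1, Theorems 2–5 and Remark 3].

Let $1\le B<\infty$, and restrict to the distributions of Section IV with $M=1$. If $\mathcal I(B)$ is definable in some structure, then Theorem 2 and (F3) show that

$$\Phi_B(1-q,q)=\lim_{r\to0}r^{-m}\,\mathcal I(B)$$

is definable in it too. By Lemma 6 and (F2), the structure is not o-minimal. In particular, it is not $\mathbb R_{\exp}$.

Likewise, if $\bar{\mathcal I}(B)$ were definable in $\mathbb R_{\exp}$, then so would be $\Psi_B(1-q,q)$, by Theorem 3. This contradicts Lemmas 7 and 8. The last assertion follows in the same way from Theorem 3 with $M=2$ and Lemma 9. ∎

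**Corollary 1.** *Let $1\le B<\infty$, with the RES hidden or observed. Then (4) admits no cardinality bound independent of $(p_X,p_E)$. Moreover, in the binary scenario, no finite-letter formula $F$ satisfies $F/\mathcal I_Z(B)\to1$ as $r\to0$ for every $q\in(0,1)$.*

*Proof.* A cardinality bound would make (4) a finite-letter formula. A function $F$ as described would have the same limit $r^{-m}F$ as the leakage rate, and the proof of Theorem 4 uses only this limit. ∎

The argument extends to a battery that is charged by both the grid and the RES. In the model of [7], the constraint on the output load is

$$[X_t-S_t-E_t]^+\le Y_t\le[B+X_t-S_t-E_t]^+. \tag{20}$$

Without an RES, this model has a single-letter formula for every $B$ [5].

**Corollary 2.** *Let $1\le B<\infty$ and $X_{\max},E_{\max}\ge B+1$. Under (20), with an initially full battery and an observed RES, the minimum leakage rate has no finite-letter formula.*

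*Proof.* Take $M=B+1$ and $X_t\in\{0,M\}$. Then $E_t\ge B$, so (20) forces $Y_t=0$ when $X_t=0$. The converse of Theorem 3 uses only this fact, causality and (3), so it still applies.

The decoy policy for an observed RES outputs a one only at shortfalls with $X_t=M$, where the upper limit in (20) is at least one. So it remains feasible. The normalized leakage rate again tends to $\Psi_B(1-q,q)$, and Lemmas 7 and 8 apply. ∎

**Remark 1.** Theorem 4 concerns formulas that are valid for all distributions on the given alphabets, as those of [1] and [5] are. It does not exclude formulas for special subfamilies, or infinite expressions such as (4) and (12).

## VI. Binary Scenario

In the binary experiments of [1, Sec. VI], the best battery-independent policy found at high generation rates is the greedy one. We can now compare that policy with the true optimum.

**Proposition 1.** *Let $M=1$, $1\le B<\infty$, and let the RES be hidden. The greedy policy has leakage rate $(\Gamma_B+o(1))\,r^{B+1}$, where*

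$$\Gamma_B=\mathbb E\Big[N\ln\frac N{\mathbb EN}\Big].$$

*For every $q\in(0,1)$ we have $\Gamma_B>\Phi_B$, and $\Gamma_B/\Phi_B\to\infty$ as $q\to1$.*

*Proof.* Without decoys, (15) holds with $\lambda_j=N_j$. Inequality (16) is an equality when $Q$ is the law of $T$, and its term $j=0$ is again negligible. By Lemma 4, the rate divided by $r^m$ is

$$\frac1{n_0}\sum_{j=1}^{n_0}\big(\mathbb E[N_j\ln N_j]-\mathbb EN_j\ln\mathbb EN_j\big)+o(1),$$

which tends to $\Gamma_B$. Since $\Pr\{N=0\}=1-q^m>\delta$, (11) gives

$$\Gamma_B=\mathbb E\,d(N,\mathbb EN)>\delta\,\mathbb EN+\mathbb E\,d_+(N,\mathbb EN)\ge\Phi_B.$$

As $\delta=1-q\to0$, the variable $\delta^BN$ has bounded moments and converges in law to $\xi^B/B!$, where $\xi$ is a unit exponential variable. This limit is not constant, so $\delta^B\Gamma_B$ tends to a positive number. On the other hand,

$$\Phi_B\le\min_{b>0}\Big\{\delta b+\frac{\mathbb EN^2}b\Big\}=2\sqrt{\delta\,\mathbb EN^2}=O(\delta^{1/2-B}).$$

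Hence $\Gamma_B/\Phi_B\to\infty$. ∎

For example, if $B=1$ and $q=\frac12$, then $\theta=\frac23$. To first order, the greedy policy leaks about $0.793\,r^2$ nats per slot, while the minimum is about $0.649\,r^2$. If the UP observes the RES, the minimum rises to about $1.267\,r^2$.

## VII. Conclusions

We have characterized the minimum information leakage rate of an SM system with an RES and a finite RB, whether or not the UP observes the generated energy. Finite convex programs approximate it to any accuracy and produce finite-state policies with the corresponding guarantee. The auxiliary alphabets cannot be bounded: zero and infinity, the two capacities solved in [1], are the only ones that admit a finite-letter formula. When shortfalls are rare, the leakage rate is explicit to first order, and is attained by adding decoy requests to the greedy policy.

## Appendix A: Proof of Lemma 4

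We first compare $G_t$ with $\mathbb 1\{\sigma_t\le L_t\}$. Suppose that $\sigma_t\le L_t$. During the last $\sigma_t$ slots the greedy battery never gains energy, and it is empty after the first $B$ shortfalls. Thus $G_t=1$.

Conversely, suppose that $G_t=1$, so that $t$ is a shortfall. Let $s\le t$ be the last slot that starts with a full greedy battery. No energy overflows between $s$ and $t$, and hence $\sum_{i=s}^t(X_i-E_i)\ge m$. We have

$$X_i-E_i=\mathbb 1\{i\text{ is a shortfall}\}-(M-X_i).$$

So if $[s,t]$ contains $k$ shortfalls, then $k\ge m$, and at most $k-m$ of its demands differ from $M$. If $k=m$, this gives $\sigma_t\le L_t$.

By Markov's inequality, the probability that at most $k$ of $l$ demands differ from $M$ is at most $2^k\rho^l$, where $\rho=(1+q)/2<1$. Therefore, uniformly in $t$,

$$\Pr\{G_t=1,\ \sigma_t>L_t\}\le\sum_{k>m}\sum_{l\ge k}\binom lk(2r)^k\rho^l=\sum_{k>m}\frac{(2r\rho)^k}{(1-\rho)^{k+1}}=O(r^{m+1}). \tag{21}$$

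Now extend $\tilde Y$ to all times by restarting $L_t$ and $\sigma_t$ every $n_0$ slots. Generate the decoys of $Y$ and $\tilde Y$ from the same uniform variables. At position $j$ of a block, the restart changes $\mathbb 1\{\sigma_t\le L_t\}$ with probability at most $r^m\sum_{l>j}c_lq^l$. It changes the decoy with probability at most $\theta r^mq^j$ when the RES is hidden, and at most $r^m\delta^{-1}\sum_{l>j}c_lq^l$ when it is observed.

These bounds are summable in $j$. With (21), they show that $Y$ and $\tilde Y$ differ with average probability $\epsilon=O(r^m/n_0)$. By the choice of $n_0$, $h(\epsilon)=o(r^m)$. The blocks of $(X,Z,\tilde Y)$ are i.i.d., so Lemma 3 completes the proof. The argument is unchanged when $D_t\equiv0$. ∎

## Appendix B: Proof of Lemma 7

By (F1), the graph of the function $f$ is the projection onto the first two coordinates of a set $\{z\in\mathbb R^k:P(z,e^z)=0\}$, where $e^z$ is taken coordinatewise. By (F2), on some interval $(a,b)$ this set contains a definable $C^1$ curve $z(x)$ with $z_1(x)=x$ and $z_2(x)=f(x)$.

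By o-minimality, a definable function is either always zero or never zero just to the right of $a$. The germs of definable functions at $a^+$ therefore form a field. Let $\mathfrak p\subset\mathbb R[z,v]$ be the ideal of polynomials $Q$ for which the germ of $Q(z(x),e^{z(x)})$ is zero. The field of germs contains the fraction field $\mathbb F$ of $\mathbb R[z,v]/\mathfrak p$.

Let $Q_1,\dots,Q_s$ generate $\mathfrak p$, and put $\partial_i=\partial/\partial z_i+v_i\,\partial/\partial v_i$. Consider the linear system

$$\alpha_1=1,\qquad\sum_{i=1}^k\alpha_i\,\partial_iQ_j=0\quad(1\le j\le s).$$

Its coefficients lie in $\mathbb F$, and it has the solution $\alpha=z'$ in the field of germs. It therefore has a solution in $\mathbb F$. Clearing denominators gives a polynomial vector field $\mathcal D=\sum_iA_i\partial_i$ with $A_1\notin\mathfrak p$ and $\mathcal DQ_j\in\mathfrak p$ for all $j$.

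Choose $x_0$ close to $a$, so that all $Q_j$ vanish at $(z(x_0),e^{z(x_0)})$ and $A_1$ does not. Follow the trajectory of $\mathcal D$ through this point. Along it, the $Q_j$ satisfy a homogeneous linear differential system, so they remain zero. Each $v_ie^{-z_i}$ is constant, so $v=e^z$. Since $P\in\mathfrak p$, the trajectory satisfies $P(z,e^z)=0$, and hence $z_2=f(z_1)$.

As $A_1\ne0$, we may parametrize the trajectory by $x=z_1$ near $x_0$. Then $f^{(j)}(x)$ is the value along it of the rational function $(\mathcal D/A_1)^jz_2$. Any $2k+1$ rational functions of $2k$ variables are algebraically dependent. Thus $x,f,\dots,f^{(2k-1)}$ satisfy a nonzero polynomial relation near $x_0$. ∎
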